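# Complete universal law for diffusion with competing bulk decay and surface reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider reflected diffusion stopped either by bulk decay of rate $p$ or by a surface reaction of reactivity $q$. Ye recently showed that the stopping time $T$ and the acquired boundary local time $L$ obey $pT+qL\sim\mathrm{Exp}(1)$ in every domain. We determine all geometry-independent constraints on this pair. A distribution of $(pT,qL)$ can be approached in smooth bounded domains if and only if the sum is a unit exponential and both terms are stochastically nondecreasing given the sum. This holds in every dimension $d\ge2$, for wholly reactive boundaries if the rates may vary, and for any prescribed rates if inert walls are allowed. It follows that functions of $pT+qL$ are the only continuous observables with a geometry-independent mean. We also find the exact region of the first and second moments, for fixed and for uniformly distributed starting points. The correlation coefficient of $T$ and $L$ has the sharp lower bound $-1/3$. For a uniform start, it changes sign as $q$ grows in every domain, and we give the threshold for a ball.

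## I. Introduction

A molecule diffusing in a cell or in a porous catalyst can be degraded in solution or captured by a reactive surface. With diffusivity $D$, its concentration in a domain $\Omega$ with reactive surface $\Gamma$ obeys [1]

$$
\partial_t c=D\Delta c-pc\quad\text{in }\Omega,\qquad -\partial_n c=qc\quad\text{on }\Gamma. \tag{1}
$$

In the encounter-based description [2,3], the molecule carries a lifetime $\delta\sim\mathrm{Exp}(p)$ and a threshold $\hat\ell\sim\mathrm{Exp}(q)$, independent of each other and of its motion. It reacts at the time $\tau$ when its boundary local time $\ell_t$ on $\Gamma$ first exceeds $\hat\ell$. The trajectory thus stops at $T=\min(\delta,\tau)$ with local time $L=\ell_T$.

Mortal searchers have been studied mainly for perfectly absorbing targets [4,5]. The joint statistics of time and local time were investigated for escape problems [6] and for surface reactions without decay [7], and time-dependent reactivities were treated recently [8]. For the competing problem, Ye [9] expressed the generating function of $(T,L)$ through the splitting probability $\phi=\mathbb P(\tau<\delta)$ and obtained

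$$
pT+qL\sim\mathrm{Exp}(1) \tag{2}
$$

in any domain, as an instance of time rescaling [10]. Equation (2) fixes the law of one linear combination of $T$ and $L$. To our knowledge, it has not been determined which other properties of the pair are universal, or which joint laws a domain can produce.

In this paper, we answer both questions by completing Eq. (2) to a necessary and sufficient condition. The missing condition is a monotonicity of conditional laws given a sum, of the kind studied by Efron for independent variables [11]. The main step is to show that nothing else is required, which we do by constructing a domain for every admissible law, up to an arbitrarily small error. Sharp bounds over all geometries then reduce to optimization over monotone curves.

The construction builds on two known ideas. Thin channels reduce a Laplacian to a finite network [12–14], and accumulated rewards of Markov chains approximate general multivariate laws [15,16]. Here the killing rates are tied to the accumulated quantities, which restricts the attainable laws. We prove the versions that we need.

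Section II presents the characterization and the sharp bounds. Section III treats the ball, and Sec. IV discusses the scope of the results. The construction and two extensions are given in the Appendices.

## II. Main results

Fix $d\ge2$. A *geometry* consists of a bounded connected domain $\Omega\subset\mathbb R^d$ with smooth boundary, a nonempty open reactive part $\Gamma\subset\partial\Omega$, and a starting point $\mathbf x_0\in\Omega$. We consider two classes:

- **Class A:** $\Gamma=\partial\Omega$, and the rates $p,q>0$ are arbitrary.
- **Class B:** $p,q,D>0$ are prescribed, and $\partial\Omega\setminus\Gamma$ is inert.

We write $U=pT$, $V=qL$ and $\mathcal R=U+V$.

The function $\phi(p,q|\cdot)$ is the weak solution of $(D\Delta-p)\phi=0$ with $\partial_n\phi=q(1-\phi)$ on $\Gamma$ and $\partial_n\phi=0$ on inert walls [9,17]. Equivalently, it minimizes over $H^1(\Omega)$ the energy

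$$
\mathcal E[\psi]=\int_\Omega|\nabla\psi|^2+\frac pD\int_\Omega\psi^2+q\int_\Gamma(1-\psi)^2 . \tag{3}
$$

### A. Risk paths

A *risk path* is a curve $\omega(z)=(\omega_1(z),\omega_2(z))$, $z\ge0$, whose components are nonnegative, nondecreasing, and sum to $z$. Both components are 1-Lipschitz, so the set of risk paths is compact under locally uniform convergence.

Each trajectory defines a risk path, namely the curve $t\mapsto(pt,q\ell_t)$ parametrized by $z=pt+q\ell_t$. Given the trajectory, the survival probability is $e^{-pt-q\ell_t}$. Hence $\mathcal R$ is a unit exponential conditionally on the trajectory, as in Ref. [9]. It is therefore independent of $\omega$, and $(U,V)=\omega(\mathcal R)$. If $\Pi$ denotes the law of $\omega$, then

$$
\langle f(U,V)\rangle=\int\Pi(d\omega)\int_0^\infty dz\,e^{-z}f(\omega(z)). \tag{4}
$$

For an *arbitrary* probability measure $\Pi$ on risk paths, let $\mu_\Pi$ be the law defined by Eq. (4). The map $\Pi\mapsto\mu_\Pi$ is weakly continuous, so these laws form a compact family. Since $0\le U,V\le\mathcal R$, weak convergence within this family implies convergence of $\langle f\rangle$ for every continuous $f$ of polynomial growth.

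For $a,b>0$, define

$$
\Phi(a,b)=\int\Pi(d\omega)\int_0^\infty b\,e^{-a\omega_1-b\omega_2}\,d\omega_2(z). \tag{5}
$$

For a geometry, $\Phi(a,b)=\phi(ap,bq|\mathbf x_0)$. Every path satisfies $\int e^{-a\omega_1-b\omega_2}(a\,d\omega_1+b\,d\omega_2)=1$, so the generating function of Ref. [9] extends to all $\Pi$:

$$
\big\langle e^{-(a-1)U-(b-1)V}\big\rangle=\frac1a+\frac{a-b}{ab}\,\Phi(a,b). \tag{6}
$$

Let $u_\omega(v)$ be the abscissa at which $\omega$ first exceeds the height $v$, infinite if it never does. Set $G(u,v)=\Pi\{u_\omega(v)<u\}$. Changing variables in Eq. (5) gives

$$
\Phi(a,b)=ab\int_0^\infty\!\!\int_0^\infty du\,dv\,e^{-au-bv}G(u,v). \tag{7}
$$

The function $G$ takes values in $[0,1]$, and it is nondecreasing in $u$ and nonincreasing in $v$. For a geometry, $G(u,v)=\mathbb P(\ell_{u/p}>v/q)$.

### B. Complete universal law

**Theorem 1.** *For a probability law $\mu$ of $(U,V)$ on $[0,\infty)^2$, the following statements are equivalent.*

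*(i) $U+V\sim\mathrm{Exp}(1)$, and the conditional laws given $U+V=z$ can be chosen, on a set of $z$ of full measure, so that*

$$
\mathbb P(U>u\,|\,U+V=z)\quad\text{and}\quad\mathbb P(V>v\,|\,U+V=z)
$$

*are nondecreasing in $z$ for all $u$ and $v$.*

*(ii) $\mu=\mu_\Pi$ for some $\Pi$.*

*(iii) $\mu$ is a weak limit of laws of $(pT,qL)$ in class A.*

*(iv) $\mu$ is a weak limit of laws of $(pT,qL)$ in class B.*

*In (iii) and (iv), all mixed moments converge, and the domains can be chosen simply connected.*

*Proof.* By Sec. II A, either (iii) or (iv) implies (ii), together with the convergence of moments. Statement (ii) implies (i), because the conditional law given $U+V=z$ is the law of $\omega(z)$.

Assume (i), and let $u_\xi(z)$ be the $\xi$-quantile of the conditional law of $U$. For $z<z'$, the monotonicity of $U$ and that of $V=z-U$ give, respectively,

$$
u_\xi(z)\le u_\xi(z'),\qquad u_\xi(z')\le u_\xi(z)+z'-z .
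$$

Thus $(u_\xi(z),z-u_\xi(z))$ extends by continuity to a risk path. Taking $\xi$ uniform in $(0,1)$ yields (ii).

It remains to deduce (iii) and (iv) from (ii). Let $\mathcal K$ be the weak closure of the laws in either class. Since $\mathcal K$ is closed, we may assume that $\Pi$ is supported on finitely many paths. We may also assume that their components are strictly increasing, by replacing $\omega$ with $(1-\eta)\omega+\eta(z/2,z/2)$ and letting $\eta\to0$.

Suppose that the functions $\Phi$ of a sequence in $\mathcal K$ converge pointwise for $a,b\ge1$. By tightness and the continuity theorem for Laplace transforms, the limit defines through Eq. (6) another law in $\mathcal K$. This step can be repeated. Appendix A shows that the splitting probability of any finite network of the form described there is such a limit. Appendix B obtains the function $\Phi$ of our $\Pi$ from these networks by three further limits. Hence $\mu_\Pi\in\mathcal K$. ∎

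The domains consist of chambers joined by narrow tubes. From the initial chamber, the particle enters one of several arms, which selects a path. The chambers grow rapidly along each arm, so the particle rarely moves backward. Their ratios of reactive area to volume set the successive slopes of the path.

Condition (i) is strictly stronger than Eq. (2). For example, take $(U,V)=(\mathcal R,0)$ if $\mathcal R>1$ and $(0,\mathcal R)$ otherwise. This law satisfies Eq. (2), but no sequence of geometries approaches it.

### C. Geometry-independent observables

Let $f$ be continuous with polynomial growth. In either class, Theorem 1 gives

$$
\sup_{\text{geometries}}\langle f(U,V)\rangle=\max_\omega\int_0^\infty dz\,e^{-z}f(\omega(z)), \tag{8}
$$

and similarly for the infimum. For instance, when $m,n\ge1$, maximizing $u^mv^n$ at fixed $u+v$ yields

$$
0\le p^mq^n\langle T^mL^n\rangle\le(m+n)!\,\frac{m^mn^n}{(m+n)^{m+n}}. \tag{9}
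$$

Both bounds are sharp, since straight paths attain them.

**Corollary.** *The mean $\langle f(U,V)\rangle$ is the same throughout class A, or throughout class B, if and only if $f(u,v)$ depends only on $u+v$.*

*Proof.* Sufficiency is Eq. (2). Conversely, suppose that the mean is constant. By Theorem 1, $\int_\omega fe^{-u-v}(du+dv)$ is then the same for all risk paths. Compare two paths that reach a point $(u,v)$ and coincide afterward. Their integrals up to that point have a common value $F(u,v)$. Choosing the last leg horizontal or vertical gives

$$
\partial_uF=\partial_vF=fe^{-u-v}.
$$

Hence $F$, and therefore $f$, depends only on $u+v$. ∎

In particular, the identities $\langle(pT+qL)^n\rangle=n!$ span all universal linear relations among the mixed moments. Appendix C shows that for $d=3$ and $C^1$ observables, the corollary holds even with fixed rates and wholly reactive boundaries.

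### D. Exact region of the second moments

Introduce

$$
s_p=-p\,\partial_p\phi,\qquad s_q=q\,\partial_q\phi,\qquad\beta=\phi(1-\phi). \tag{10}
$$

For a general $\Pi$, these quantities are read from $\Phi$ at $a=b=1$. Differentiating Eq. (6) gives the relations of Ref. [9]: $\langle U\rangle=1-\phi$, $\langle V\rangle=\phi$, and

$$
\begin{aligned}
\operatorname{Var}U&=1-\phi^2-2s_p,\\
\operatorname{Var}V&=\phi(2-\phi)-2s_q,\\
\operatorname{Cov}(U,V)&=s_p+s_q-\beta .
\end{aligned} \tag{11}
$$

The first two orders are thus equivalent to the triple $(\phi,s_p,s_q)$.

**Theorem 2.** *Let $0<\phi<1$. In either class, the triple $(\phi,s_p,s_q)$ can be approached if and only if $s_p,s_q\ge0$ and*

$$
\theta s_p+(1-\theta)s_q\le H(\theta)\quad\text{for all }\theta\in[0,1], \tag{12}
$$

*where*

$$
H(\theta)=\begin{cases}\phi\left[1-\theta+\theta\ln\dfrac\theta\phi\right],&\theta\ge\phi,\\[3mm](1-\phi)\left[\theta+(1-\theta)\ln\dfrac{1-\theta}{1-\phi}\right],&\theta\le\phi.\end{cases} \tag{13}
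$$

*Proof.* By Theorem 1, we may work with arbitrary $\Pi$. Let $E_1,E_2$ be independent unit exponentials, and write $G=G(E_1,E_2)$. Equation (7) gives

$$
\phi=\mathbb E[G],\qquad s_p=\mathbb E[(E_1-1)G],\qquad s_q=\mathbb E[(1-E_2)G]. \tag{14}
$$

The monotonicity of $G$ and Chebyshev's association inequality imply $s_p,s_q\ge0$.

For the upper bound, we use the Neyman–Pearson argument. Let $\theta\ge\phi$, and set $Z=\theta E_1-(1-\theta)E_2$ and $c=\theta\ln(\theta/\phi)\ge0$. Then

$$
\mathbb P(Z>c)=\theta e^{-c/\theta}=\phi,\qquad\mathbb E(Z-c)_+=\theta\phi .
$$

Since $0\le G\le1$,

$$
\theta s_p+(1-\theta)s_q=\mathbb E[ZG]-(2\theta-1)\phi\le\theta\phi+c\phi-(2\theta-1)\phi=H(\theta).
$$

Equality holds for $G=\mathbf 1_{Z>c}$. This corresponds to the path that follows the $u$ axis up to $\ln(\theta/\phi)$ and then takes the direction $(1-\theta,\theta)$. For this path,

$$
s_q=\phi(1-\theta),\qquad s_p=s_q+\phi\ln(\theta/\phi). \tag{15}
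$$

The case $\theta\le\phi$ follows by exchanging the axes, which exchanges $s_p\leftrightarrow s_q$, $\phi\leftrightarrow1-\phi$ and $\theta\leftrightarrow1-\theta$.

The equality points form a continuous arc from $(-\phi\ln\phi,0)$ to $(0,-(1-\phi)\ln(1-\phi))$. The origin is also attained, by mixing the vertical and horizontal paths with weights $\phi$ and $1-\phi$.

Now take any other point of the quadrant that obeys Eq. (12). The ray from the origin through it meets the arc. Since $H>0$, the inequality saturated at the intersection places our point between the origin and the arc. It is therefore attained by a mixture. ∎

### E. Uniformly distributed starting points

A uniform start imposes stronger constraints. In this subsection, $\phi$ denotes the volume average of $\varphi(\mathbf x)=\phi(p,q|\mathbf x)$.

**Theorem 3.** *Let $0<\phi<1$. For a uniform start in either class, $(\phi,s_p,s_q)$ can be approached if and only if*

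$$
0\le s_q\le s_p\le\phi(1-\phi). \tag{16}
$$

*Proof.* Testing the Euler–Lagrange equation of Eq. (3) with $1-\varphi$ gives

$$
\int_\Omega|\nabla\varphi|^2+q\int_\Gamma(1-\varphi)^2=\frac pD\int_\Omega\varphi(1-\varphi). \tag{17}
$$

Hence $\min\mathcal E=(p/D)|\Omega|\phi$. The derivatives of this minimum in $p$ and $q$ are those of $\mathcal E$ at the minimizer. Combining them with Eq. (17), we find

$$
\begin{aligned}
\beta-s_p&=\operatorname{Var}_\Omega\varphi,\\
s_p-s_q&=\frac D{p|\Omega|}\int_\Omega|\nabla\varphi|^2,\\
s_q&=\frac{Dq}{p|\Omega|}\int_\Gamma(1-\varphi)^2,
\end{aligned} \tag{18}
$$

where $\operatorname{Var}_\Omega$ is the spatial variance over $\Omega$. All three quantities are nonnegative, which proves Eq. (16).

For the converse, we use the networks of Appendix A, with volumes $m$, reactive weights $\sigma$ and conductances $c$. Solving Eq. (A2) for three elementary blocks gives:

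| Block | Volume-averaged $\Phi(a,b)$ | $(s_p,s_q)$ |
|---|---|---|
| One chamber with $\sigma/m=\phi/(1-\phi)$ | $b\phi/[a(1-\phi)+b\phi]$ | $(\beta,\beta)$ |
| Two unlinked chambers with volume ratio $(1-\phi):\phi$, one with $\sigma\to0$ and the other with $\sigma\to\infty$ | $\phi$ | $(0,0)$ |
| A chamber with $\sigma\to0$, linked by $c=m\phi/(1-\phi)$ to one with $m\to0$ and $\sigma\to\infty$ | $\phi/[a(1-\phi)+\phi]$ | $(\beta,0)$ |

Place these five chambers in a chain, and let all links except the one in the last block tend to zero. The resulting $\Phi$ is the volume-weighted mean of the three entries. Varying the volumes of the blocks fills the triangle (16). As in Theorem 1, these limits are approached by smooth domains, with convergence of the moments. ∎

### F. Correlations

For any distribution of the starting point, the correlation coefficient $C$ of $T$ and $L$ satisfies

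$$
C\ge-\sqrt{\frac{\phi(1-\phi)}{2+\phi(1-\phi)}}\ge-\frac13 . \tag{19}
$$

To prove this, it suffices to consider $\nu=\beta-s_p-s_q\in(0,\beta]$. Equation (11) and $s_p,s_q\ge0$ give $\operatorname{Var}U\ge(1-\phi)^2+2\nu$ and $\operatorname{Var}V\ge\phi^2+2\nu$. Therefore

$$
C^2\le\frac{\nu}{(1-\phi)^2+2\nu}\cdot\frac{\nu}{\phi^2+2\nu}\le\frac\beta{2+\beta},
$$

because both factors increase with $\nu$. The last bound in Eq. (19) follows from $\beta\le1/4$.

The first bound in Eq. (19) is attained at $(s_p,s_q)=(0,0)$, whereas $C=1$ at $(\beta,\beta)$. The segment between these points lies in the regions of both Theorems 2 and 3. Every value between the lower bound and $1$ can thus be approached, with either a fixed or a uniform start.

For a uniform start, negative correlations occur in every domain. Equations (11) and (18) give

$$
pq\operatorname{Cov}(T,L)=s_q-\operatorname{Var}_\Omega\varphi . \tag{20}
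$$

Fix $p$ and the domain.

- As $q\to0$, testing the equation with $\varphi$ and using the trace inequality gives $\|\varphi\|_{H^1}=O(q)$. Thus $s_q=qD|\Gamma|/(p|\Omega|)+O(q^2)$ dominates the variance, and $C>0$.
- As $q\to\infty$, $\varphi$ increases to a positive solution $\varphi_\infty$ of $D\Delta\varphi_\infty=p\varphi_\infty$, which cannot be constant. Moreover, $\phi$ is bounded, increasing and concave in $q$, being proportional to a minimum of affine functions. Hence $0\le s_q\le2[\phi(q)-\phi(q/2)]\to0$. The right-hand side of Eq. (20) tends to $-\operatorname{Var}_\Omega\varphi_\infty<0$.

The correlation therefore changes sign as the reactivity increases.

## III. Explicit solution in a three-dimensional ball

Consider a wholly reactive ball of radius $R$ with a uniform start. With $\alpha=\sqrt{p/D}$ and $y=\alpha R$, the local splitting probability is [9]

$$
\varphi(r)=\frac q{\mu_0+q}\,\varphi_\infty(r),\qquad\varphi_\infty(r)=\frac{R\sinh\alpha r}{r\sinh y},\qquad\mu_0=\frac{y\coth y-1}R .
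$$

Direct integration gives

$$
\mathcal V=\operatorname{Var}_\Omega\varphi_\infty=\frac32\left(\frac{\coth y}y-\frac1{\sinh^2y}\right)-\frac{9(y\coth y-1)^2}{y^4}.
$$

Equations (18) and (20) then become

$$
\operatorname{Cov}(T,L)=\frac{\mathcal V\,(q_c-q)}{p(\mu_0+q)^2},\qquad q_cR=\frac{3(y\coth y-1)^2}{y^2\,\mathcal V}. \tag{21}
$$

There is exactly one sign change. The threshold behaves as $q_cR\simeq175/y^2$ for $y\to0$ and as $q_cR\simeq2y$ for $y\to\infty$.

Reference [9] reports positive correlations over the range explored there. Equation (21) shows where positivity ends, and $q_c$ coincides with the zero of the closed expression for $C$ in that reference.

## IV. Discussion and conclusions

We have characterized the joint laws of the stopping time and the boundary local time that geometry can produce. The exponential law of the cumulative risk and two conditional monotonicity properties are the only constraints. Their necessity uses only the continuity and monotonicity of $\ell_t$. Consequently, anomalous or non-Markovian transport with such a local time and independent thresholds yields no law beyond the closure of those of ordinary diffusion. Appendix D extends the characterization to non-exponential thresholds.

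The bounds can be applied when the shape of the domain is unknown. If $p$ is known, the first two moments of $T$ determine $\phi$ and $s_p$. For a uniform start, Theorem 3 then confines the unobserved local time by

$$
\phi(2-\phi)-2s_p\le q^2\operatorname{Var}L\le\phi(2-\phi),
$$

and neither bound can be improved from these two moments alone.

Our statements concern limits of laws, so an extremal law need not be attained in a single domain. Two questions remain open. The construction in class A requires $q^2D/p\to0$, and we have not determined the full closure when both the rates are prescribed and the whole boundary is reactive. For a uniform start, we have determined the exact region only through second order.

## Appendix A: From chambers to networks

A *network* is a finite tree consisting of a root $0$ and chains, called arms, attached to it. Each vertex carries numbers $m_i,\sigma_i>0$, and each edge a conductance $c_{ij}>0$. For $a,b\ge1$, let $\psi_i(a,b)\in[0,1]$ be the unique minimizer of

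$$
\mathcal E_0[\psi]=\sum_{\text{edges}}c_{ij}(\psi_i-\psi_j)^2+\sum_i\left[am_i\psi_i^2+b\sigma_i(1-\psi_i)^2\right]. \tag{A1}
$$

It solves

$$
(am_i+b\sigma_i)\psi_i+\sum_{j\sim i}c_{ij}(\psi_i-\psi_j)=b\sigma_i. \tag{A2}
$$

**Lemma.** *In each of the classes A and B, there is a sequence of simply connected geometries such that, for all $a,b\ge1$, $\phi(ap,bq|\mathbf x_0)\to\psi_0(a,b)$, and the volume average of $\phi(ap,bq|\cdot)$ tends to $\sum_im_i\psi_i/\sum_im_i$.*

*Construction.* Let $\varepsilon\to0$ and $h=1/\ln(1/\varepsilon)$. For each vertex, take a box $K_i$ with smoothly rounded edges and volume $m_i$. Align the boxes of each arm perpendicularly to one face of $K_0$, with neighboring flat faces a distance $h$ apart. Choose $K_0$ elongated enough for the arms to be disjoint. The shapes are independent of $\varepsilon$, the root is fixed, and $\mathbf x_0$ is an interior point of $K_0$.

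Join neighbors by circular tubes of length $h$ and cross-sectional area $c_{ij}h\varepsilon$. Their radii $\rho=O((h\varepsilon)^{1/(d-1)})$ satisfy $\rho/h\to0$. Smooth each junction by filling the corner within distance $\rho$ of the rim, which adds volume $O(\rho^d)$ and area $O(\rho^{d-1})$. The resulting domain $\Omega_\varepsilon$ is smooth and simply connected. The total volume and wall area of the tubes and fillings tend to zero.

In class A, first fix $N$ such that $N\sigma_i>|\partial K_i|$ for all $i$. Corrugate an unused flat part of each box until its area equals $N\sigma_i$. A smooth corrugation with small amplitude, zero mean and adjustable frequency achieves this at constant volume. Take $p=D\varepsilon$ and $q=\varepsilon/N$, and set $\kappa=1/N$.

In class B, the physical domain is $\lambda\Omega_\varepsilon$ with $\lambda=\sqrt{D\varepsilon/p}$, and the starting point is $\lambda\mathbf x_0$. Set $\kappa=q\lambda/\varepsilon$. On each $\partial K_i$, let one flat patch of area $\sigma_i/\kappa\propto\sqrt\varepsilon$, away from the tubes, be reactive. All other walls are inert.

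In both classes, $\phi(ap,bq|\cdot)$, expressed on $\Omega_\varepsilon$, is the minimizer $\psi^\varepsilon$ of

$$
\mathcal E_\varepsilon[\psi]=\frac1\varepsilon\int_{\Omega_\varepsilon}|\nabla\psi|^2+a\int_{\Omega_\varepsilon}\psi^2+b\kappa\int_\Gamma(1-\psi)^2. \tag{A3}
$$

With $\Gamma_i=\Gamma\cap\partial K_i$, we have $\kappa|\Gamma_i|\to\sigma_i$ and $\kappa|\Gamma\setminus\bigcup_i\Gamma_i|\to0$.

*Upper bound.* Take the trial function equal to $\psi_i$ on $K_i$ and linear in the axial coordinate across each gap. Each tube contributes $c_{ij}(\psi_i-\psi_j)^2$ to the first term of Eq. (A3). The fillings contribute $O(\rho^d/(\varepsilon h^2))=O(\rho/h)$. Hence

$$
\limsup_{\varepsilon\to0}\mathcal E_\varepsilon[\psi^\varepsilon]\le\min\mathcal E_0. \tag{A4}
$$

In particular, $\int|\nabla\psi^\varepsilon|^2=O(\varepsilon)$.

*Lower bound.* Let $\bar\psi_i\in[0,1]$ be the mean of $\psi^\varepsilon$ over $K_i$. The Poincaré and Sobolev trace inequalities on this fixed shape give, with $r=2d/(d-1)$,

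$$
\|\psi^\varepsilon-\bar\psi_i\|_{L^2(K_i)}+\|\psi^\varepsilon-\bar\psi_i\|_{L^r(\partial K_i)}=O(\sqrt\varepsilon). \tag{A5}
$$

For any $S\subset\partial K_i$ of area at least a constant times $h\varepsilon$, Hölder's inequality yields

$$
\frac1{|S|}\int_S|\psi^\varepsilon-\bar\psi_i|^2=O\big(\varepsilon|S|^{-2/r}\big)=O\big(\varepsilon^{1/d}h^{-(d-1)/d}\big)\to0. \tag{A6}
$$

This applies to each $\Gamma_i$ and to each tube mouth.

By the Cauchy–Schwarz inequality, a tube contributes at least $c_{ij}$ times the squared difference of the means of $\psi^\varepsilon$ over its two mouths. Equations (A5) and (A6) therefore give

$$
\mathcal E_\varepsilon[\psi^\varepsilon]\ge\mathcal E_0[\bar\psi]-o(1).
$$

Together with Eq. (A4) and the strict convexity of $\mathcal E_0$, this forces $\bar\psi_i\to\psi_i$, which proves the claim for the volume average.

Finally, $\Delta\psi^\varepsilon=a\varepsilon\psi^\varepsilon$ and $0\le\psi^\varepsilon\le1$. Thus $\psi^\varepsilon(\mathbf x_0)$ differs by $O(\varepsilon)$ from its mean over a fixed ball in $K_0$ centered at $\mathbf x_0$. That mean tends to $\psi_0$ by Eq. (A5). ∎

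## Appendix B: From networks to risk paths

Let $\Pi$ give weights $w_1,\dots,w_K$ to $K$ paths with strictly increasing components. We use one arm per path and take three successive limits.

*One-way motion.* Choose numbers $f_i>0$ and rates $k_j>0$. For a vertex $i$ at distance $n_i$ from the root, and for each child $j$ of $i$, set

$$
m_i=\Lambda^{n_i},\qquad\sigma_i=f_im_i,\qquad c_{ij}=k_jm_i .
$$

After division of Eq. (A2) by $m_i$, the coupling of $i$ to its parent is $k_i/\Lambda$. As $\Lambda\to\infty$, the solution converges to that of the triangular system

$$
(a+bf_i)\psi_i+\sum_{j\text{ child of }i}k_j(\psi_i-\psi_j)=bf_i. \tag{B1}
$$

*Choice of an arm.* Take $f_0=1$, and let the rate into the $l$th arm be $\Lambda'w_l$. These rates do not affect the values on the arms in Eq. (B1). As $\Lambda'\to\infty$, $\psi_0$ tends to the $w_l$-weighted mean of the values at the first vertices of the arms.

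*Following a path.* Consider the arm assigned to a path $\omega$, and number its vertices $1,\dots,n$. Set $\zeta=n^{-2/3}$ and

$$
\theta_j=\frac{\omega_2(j\zeta)-\omega_2((j-1)\zeta)}\zeta\in(0,1),\qquad f_j=\frac{\theta_j}{1-\theta_j},\qquad k_{j+1}=\frac1{\zeta(1-\theta_j)} .
$$

With $r_j=a(1-\theta_j)+b\theta_j$, Eq. (B1) becomes

$$
(1+\zeta r_j)\psi_j=b\zeta\theta_j+\psi_{j+1}\qquad(j<n).
$$

Iterating,

$$
\psi_1=\sum_{j=1}^{n-1}b\zeta\theta_jP_j+\psi_nP_{n-1},\qquad P_j=\prod_{i\le j}(1+\zeta r_i)^{-1}. \tag{B2}
$$

Uniformly in $j\le n$,

$$
-\ln P_j=a\omega_1(j\zeta)+b\omega_2(j\zeta)+O(n\zeta^2).
$$

Since $n\zeta^2\to0$ and $n\zeta\to\infty$, the last term in Eq. (B2) vanishes. The sum is, up to a factor tending to one, a Riemann–Stieltjes sum for $\int_0^\infty be^{-a\omega_1-b\omega_2}d\omega_2$, and it converges to this integral. Averaging over the arms gives Eq. (5). None of the parameters depends on $(a,b)$, so the proof of Theorem 1 is complete.

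## Appendix C: Concentric shells at fixed rates

Let $d=3$, and fix $p,q,D$. Let $f$ be $C^1$, with $f$ and $\nabla f$ of polynomial growth. Suppose that $\langle f(U,V)\rangle$ has one value for all wholly reactive concentric shells and all starting points. We show that $f$ depends only on $u+v$.

Apply Green's theorem to $fe^{-u-v}(du+dv)$ between the $u$ axis and a risk path. Averaging over paths gives

$$
\langle f\rangle=\int_0^\infty du\,e^{-u}f(u,0)+\iint du\,dv\,k\,G,\qquad k=e^{-u-v}(\partial_v-\partial_u)f. \tag{C1}
$$

Let the outer radius tend to infinity. The probability of reaching it before $\delta$ vanishes, so the common value of $\langle f\rangle$ also holds outside a sphere of radius $R$. For a start at distance $x$ from that sphere [9],

$$
\phi=\frac R{R+x}\,\frac{qe^{-\alpha x}}{q+\alpha+1/R},\qquad\alpha=\sqrt{p/D}.
$$

Inverting Eq. (7) yields

$$
G(u,v)=\frac R{R+x}\,e^{-v/(qR)}\operatorname{erfc}\!\left(\frac{\alpha(x+v/q)}{2\sqrt u}\right).
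$$

Since $G\to0$ as $x\to\infty$, the double integral in Eq. (C1) must vanish for all $R,x>0$. Uniqueness of the Laplace transform in the variable $1/(qR)$, followed by differentiation in $x$, gives

$$
\int_0^\infty\frac{du}{\sqrt u}\,k(u,v)\,e^{-\alpha^2(x+v/q)^2/(4u)}=0\qquad(x,v>0).
$$

For fixed $v$, this is a Laplace transform with respect to $1/u$ that vanishes on a half-line. Hence $k=0$, as claimed.

## Appendix D: Non-exponential thresholds

Let $\mathbb P(\delta>t)=e^{-\mathscr P(pt)}$ and $\mathbb P(\hat\ell>\ell)=e^{-\mathscr Q(q\ell)}$, where $\mathscr P$ and $\mathscr Q$ are increasing homeomorphisms of $[0,\infty)$. Then Theorem 1 holds for the pair $(\mathscr P(pT),\mathscr Q(qL))$.

Indeed, $J(u,v)=(\mathscr P(u),\mathscr Q(v))$ maps the set of risk paths onto itself, up to reparametrization. By the argument of Sec. II A, the new pair has law $\mu_{J\Pi}$, and its function $G$ is replaced by $G\circ J^{-1}$. This proves necessity.

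Given a target $\Pi'$, choose geometries whose laws for exponential thresholds converge to $\mu_\Pi$, with $\Pi=J^{-1}\Pi'$. By Eqs. (6) and (7), their functions $G_n$ converge weakly to $G$. Monotonicity bounds $G_n(u,v)$ between its averages over two small squares with a corner at $(u,v)$. Hence $G_n\to G$ at every continuity point of $G$.

It follows that $G_n\circ J^{-1}\to G\circ J^{-1}$ at every continuity point of the limit. This limit is monotone in each variable and thus continuous almost everywhere. Dominated convergence in Eq. (7), together with Eq. (6), proves sufficiency.
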